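\documentclass[aps,prb,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Anisotropic spin relaxation from inhomogeneous hyperfine fields beyond motional narrowing: exact form and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electron spins in $n$-GaAs relax anisotropically as they move in and out of regions of polarized nuclei. The existing theory of this effect assumes memoryless switching between two fields and precession that is slow compared with the switching. Both assumptions are removed here. For any Markov motion obeying detailed balance, the depolarization at every time and the Hanle signal at every field are proved to lie within a factor $r=\sqrt{K\tau_c}$ of those of an explicit two-state model. Here $K$ is the sum of the inverse mean dwell times and $\tau_c$ is the correlation time of the field. The fields may have any strength and direction and, for the depolarization, any time dependence. The factor is optimal. The steady-state relaxation tensor is obtained to all orders in terms of one effective switching rate, whose range is determined exactly for collinear fields. Under uniform injection the Overhauser satellite of the oblique Hanle curve is shown to saturate at a nonzero height, whereas motional narrowing predicts that it vanishes.
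\end{abstract}
\maketitle

\emph{Introduction}. --- Dynamic nuclear polarization (DNP) strongly reshapes the Hanle curves from which spin lifetimes in $n$-GaAs are extracted.\cite{Paget,Chan} The nuclei are polarized mainly near donors,\cite{Paget,Christie} so a moving electron feels a field that alternates between the applied field $\bm B_0$ and $\bm B_0+\bm b_n$. Harmon \emph{et al.}\cite{Harmon} recognized that this alternation relaxes the polarization $\bm P$ anisotropically, and derived
\begin{equation}\label{eq:old}
\dot{\bm P}=\gamma(\bm B_0+p\,\bm b_n)\times\bm P-\frac{\bm P}{\tau_s}
-\gamma^2\tau\,\bm b_n\times(\bm P\times\bm b_n)+\bm G,\qquad \tau=\frac{pq}{K}.
\end{equation}
The mean dwell times inside and outside the polarized regions are $1/k_n$ and $1/k_0$, and $K=k_0+k_n$, $p=k_0/K$, $q=1-p$. The vector $\bm G$ is the spin source and $\tau_s$ is the isotropic lifetime. The same mechanism was used to explain Kerr rotation in Fe/MgO/GaAs.\cite{Ou} Equation~(\ref{eq:old}) rests on three simplifications: successive dwell times are independent and exponential, precession is slow compared with switching, and the static field is omitted when the damping is computed.

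Related theories relax these conditions in part. The memoryless two-state (telegraph) model is solvable at any coupling,\cite{Kubo,Cheng} as are renewal models with specified dwell-time distributions.\cite{Renewal} An electron that revisits the same donors has correlated dwell times and belongs to neither family. Such media have been treated by perturbation theory and by strong-collision or self-consistent Born approximations,\cite{Bauer,Novikov} whose errors are uncontrolled at strong coupling. Reductions of large kinetic schemes to a few states have been developed for populations,\cite{HS,Hilder} without precession.

Here we show that one number in addition to $k_0$ and $k_n$ controls the spin dynamics at every field strength. This number is the correlation time $\tau_c$ of the local field. Let $r=\sqrt{K\tau_c}$, and let $\bar{\bm P}$ be the polarization of the telegraph model with rates $k_0/r$ and $k_n/r$. For a fully polarized initial state, with the factor $e^{-t/\tau_s}$ removed, we prove
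\begin{equation}\label{eq:main}
\frac1r\big(1-|\bar{\bm P}(t)|\big)\le 1-|\bm P(t)|\le r\big(1-|\bar{\bm P}(t)|\big)
\end{equation}
for all times, all static or time-dependent fields, and all Markov motions with detailed balance. The Hanle signal obeys the same bounds, and no prediction based on $k_0$, $k_n$ and $\tau_c$ can guarantee a smaller factor. We also find the exact steady-state replacement for Eq.~(\ref{eq:old}). The methods draw on the comparison of Dirichlet forms,\cite{DSC} on storage functions from control theory,\cite{Willems} and on bounds for composites and advected tracers.\cite{BM,AM} To our knowledge no comparison of this kind, uniform in field and time, has been given before.

\emph{Theory}. --- A disordered medium has two natural switching rates. In a strong nuclear field even a brief excursion dephases the spin, so every crossing counts and the relevant rate is $K$. In a weak field brief excursions matter little, and the relevant rate is the smaller one, $1/\tau_c$. These are the rates of the local-equilibrium and Hummer--Szabo reductions of the motion, respectively.\cite{HS} The calculation below shows that the exact dynamics stays between them, so that their geometric mean is the best single choice.

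Let the electron move on a finite connected set of states $i$, such as donor levels, band states or cells of a spatial grid. No bound below depends on the number of states. The occupations $\pi_i$ are stationary, and the constant rates $W_{il}$ satisfy $\pi_iW_{il}=\pi_lW_{li}$. For scalar or vector functions of the state define
\begin{equation}
\langle f,g\rangle=\sum_i\pi_i f_i\cdot g_i,\qquad
(Lf)_i=\sum_l W_{il}(f_i-f_l),\qquad
\mathcal E(f,g)=\langle f,Lg\rangle .
\end{equation}
The operator $L$ is symmetric, annihilates constants, and is positive definite on functions of zero mean. Inverse powers are always taken on such functions. If $u_i$ is the mean spin of the electrons in state $i$, detailed balance gives
\begin{equation}\label{eq:sle}
\dot u=-Lu-Zu+\bm G,\qquad Z_i=s-\gamma\bm B_i(t)\times,\qquad \bm P=\sum_i\pi_iu_i ,
\end{equation}
where $s=1/\tau_s$.

Group the states into classes within which the field is the same. Let $\Pi$ be the orthogonal projection onto functions that are constant on each class, which we call class functions. It commutes with $Z$. A reduced model is a connected set of jumps between the classes that obeys detailed balance with the true class occupations. Denote its generator by $\bar L$, its solution of Eq.~(\ref{eq:sle}) by $v$, and its polarization by $\bar{\bm P}$. We require of it only that, for some $r\ge1$ and all class functions $g$ of zero mean,
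\begin{equation}\label{eq:hyp}
\langle g,Lg\rangle\le r\langle g,\bar Lg\rangle,\qquad
\langle g,L^{-1}g\rangle\le r\langle g,\bar L^{-1}g\rangle .
\end{equation}
This condition does not involve the fields.

The bipartite field has two classes, $n$ and $0$, with occupations $p$ and $q$. Let $1_n$ be the indicator of class $n$. The one-way flux between the classes is $J=\mathcal E(1_n,1_n)=pk_n=qk_0$. With $\phi=(1_n-p)/\sqrt{pq}$, the normalized correlation function of the field is $C(t)=\langle\phi,e^{-Lt}\phi\rangle$, and
\begin{equation}
K=\langle\phi,L\phi\rangle=-\dot C(0),\qquad
\tau_c=\langle\phi,L^{-1}\phi\rangle=\int_0^\infty C(t)\,dt .
\end{equation}
The Cauchy--Schwarz inequality gives $K\tau_c\ge1$. Equality holds only if $L\phi=K\phi$, which is the telegraph case. A reduced model has $\bar L\phi=k\phi$ for some $k$, so Eq.~(\ref{eq:hyp}) reads $K\le rk$ and $\tau_c\le r/k$. The best choice is
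\begin{equation}\label{eq:rk}
r=\sqrt{K\tau_c},\qquad k=K/r .
\end{equation}

We now compare $u$ with $v$ for any number of classes, assuming Eq.~(\ref{eq:hyp}). We take $r>1$, since the case $r=1$ follows as a limit. Put $a=\Pi u$, $f=u-a$, and
\begin{equation}
x=\bar L^{1/2}a,\quad y=\bar L^{1/2}v,\quad j=\bar L^{-1/2}\Pi Lu,\quad m_\pm=\tfrac12(x\pm j).
\end{equation}
The first step is a lower bound on the microscopic dissipation $\mathcal E(u,u)$. For class functions $\alpha,\beta$ of zero mean, let $h=L^{-1}\bar L^{1/2}\alpha+\bar L^{-1/2}\beta$. By Eq.~(\ref{eq:hyp}),
\begin{equation}\label{eq:test}
\mathcal E(h,u)=\langle\alpha,x\rangle+\langle\beta,j\rangle,\qquad
\mathcal E(h,h)\le r\|\alpha\|^2+2\langle\alpha,\beta\rangle+r\|\beta\|^2 .
\end{equation}
Choose $\alpha=m_+/(r+1)+m_-/(r-1)$ and $\beta=m_+/(r+1)-m_-/(r-1)$. The two right-hand sides in Eq.~(\ref{eq:test}) are then equal, and $\mathcal E(u,u)\ge2\mathcal E(h,u)-\mathcal E(h,h)$ becomes
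\begin{equation}\label{eq:key}
\mathcal E(u,u)\ge\frac{2\|m_+\|^2}{r+1}+\frac{2\|m_-\|^2}{r-1}.
\end{equation}

The second step uses two nonnegative quadratic forms:
\begin{align}
Q_+&=\frac{\|ra-v\|^2+r\|a-v\|^2}{r-1}+r\|f\|^2\nonumber\\
&=r\|u\|^2-\|v\|^2+\frac{2r}{r-1}\|a-v\|^2,\label{eq:Qp}\\
Q_-&=\frac{\|rv-a\|^2+r\|a-v\|^2}{r-1}+\|f\|^2\nonumber\\
&=r\|v\|^2+\|u\|^2-2\|a\|^2+\frac{2r}{r-1}\|a-v\|^2 .\label{eq:Qm}
\end{align}
Their time derivatives have contributions from $Z$, from $\bm G$ and from the jumps.

For $Z$ and $\bm G$ use the first line of each definition. Because $Z$ commutes with $\Pi$, each combination $g$ that appears inside a norm receives the term $-Zg$. This cannot increase the norm, since $\langle g,Zg\rangle\ge0$. The strength and time dependence of the fields drop out of the argument at this point. The source adds $(r-1)\bm G$ to the derivatives of $ra-v$ and $rv-a$, and nothing to those of $a-v$ and $f$.

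For the jumps use the second line. They decrease $\frac12\|u\|^2$, $\frac12\|v\|^2$, $\frac12\|a\|^2$ and $\frac12\|a-v\|^2$ at the respective rates
\[
\mathcal E(u,u),\qquad \|y\|^2,\qquad \langle x,j\rangle=\|m_+\|^2-\|m_-\|^2,\qquad
\langle x-y,j-y\rangle=\|m_+-y\|^2-\|m_-\|^2 .
\]
Let $\mathcal D_\pm$ be the resulting rate of decrease of $\frac12Q_\pm$. When Eq.~(\ref{eq:key}) is inserted, the terms in $m_-$ cancel and the rest is a perfect square:
\begin{align}
\mathcal D_+&\ge\frac{2r\|m_+\|^2}{r+1}-\|y\|^2+\frac{2r\|m_+-y\|^2}{r-1}
=\frac{\|2rm_+-(r+1)y\|^2}{r^2-1},\\
\mathcal D_-&\ge r\|y\|^2-\frac{2r\|m_+\|^2}{r+1}+\frac{2r\|m_+-y\|^2}{r-1}
=\frac{r\|2m_+-(r+1)y\|^2}{r^2-1}.
\end{align}
Adding the three contributions gives
\begin{equation}\label{eq:storage}
\tfrac12\dot Q_+\le\bm G\cdot(r\bm P-\bar{\bm P}),\qquad
\tfrac12\dot Q_-\le\bm G\cdot(r\bar{\bm P}-\bm P).
\end{equation}

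Consider first a free decay, with $\bm G=0$ and $u(0)=v(0)=\bm e$, a unit vector. The rate $s$ only supplies a common factor $e^{-st}$, so set it to zero. Initially $Q_\pm=r-1$, and neither form can grow. The mean of a function is no larger than its norm, so at all times
\begin{equation}\label{eq:time}
|r\bm P(t)-\bar{\bm P}(t)|\le r-1,\qquad |r\bar{\bm P}(t)-\bm P(t)|\le r-1 .
\end{equation}
The triangle inequality now yields Eq.~(\ref{eq:main}). The proof covers spin echoes and any other pulse sequence.

Consider next the steady state in static fields, with $s>0$. Define the normalized Hanle signal $H=s\,\bm G\cdot\bm P/|\bm G|^2$, and define $\bar H$ likewise. Setting $\dot Q_\pm=0$ in Eq.~(\ref{eq:storage}) compares $H$ with $\bar H$. In terms of the free decay along $\bm e=\bm G/|\bm G|$ we also have $1-H=s\int_0^\infty e^{-st}[1-\bm e\cdot\bm P(t)]\,dt$. Projecting Eq.~(\ref{eq:time}) on $\bm e$ therefore compares $1-H$ with $1-\bar H$. The results are
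\begin{equation}\label{eq:hanle}
\frac{\bar H}{r}\le H\le r\bar H,\qquad \frac{1-\bar H}{r}\le1-H\le r(1-\bar H).
\end{equation}

We return to the bipartite field and derive the exact relaxation term. Write the steady state as $u=\bm P+w$ with $w=\phi\bm X+f$, and let $\bm Y=\sum_i\pi_i\phi_i(Lw)_i$. Put $\Delta=Z_n-Z_0=-\gamma\bm b_n\times$. The projections of Eq.~(\ref{eq:sle}) on $1$, on $\phi$ and on their orthogonal complement are
\begin{gather}
(pZ_n+qZ_0)\bm P+\sqrt{pq}\,\Delta\bm X=\bm G,\qquad
\bm Y+(qZ_n+pZ_0)\bm X+\sqrt{pq}\,\Delta\bm P=0,\label{eq:proj}\\
Lw=\phi\bm Y-Zf.\label{eq:hidden}
\end{gather}
Equation~(\ref{eq:hidden}) is equivalent to $(1-\Pi)(L+Z)f=-(1-\Pi)L\phi\bm X$. Since $s>0$, it has a unique solution $f$ for every $\bm X$. Hence $\bm Y=\hat K\bm X$ for a $3\times3$ matrix $\hat K$, the effective switching rate. In the telegraph case $f=0$ and $\hat K=K$, so from now on we take $K\tau_c>1$.

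To locate $\hat K$, let $\omega$ be the larger of the two Larmor frequencies and $\tilde C$ the Laplace transform of $C$. Define
\begin{equation}
\sigma=s+\omega^2/s,\qquad \kappa=1/\tilde C(\sigma)-\sigma .
\end{equation}
The function $1/(\lambda+\sigma)$ is convex in $\lambda$ and concave in $1/\lambda$. Jensen's inequality over the spectrum of $L$ therefore gives $1/\tau_c\le\kappa\le K$.

On functions of zero mean introduce the scalar product $N(g,h)=\langle Lg,(L+\sigma)h\rangle$. Put $\bm Y'=\bm Y+\sigma\bm X$. From Eq.~(\ref{eq:hidden}) and $\|Zf\|^2\le(s^2+\omega^2)\|f\|^2$,
\[
N(w,w)=\bm Y\cdot\bm Y'+\|Zf\|^2-\sigma s\|f\|^2\le\bm Y\cdot\bm Y'.
\]
The $N$-products of $w$ with $(L+\sigma)^{-1}\phi$ and $L^{-1}\phi$ are $\bm Y$ and $\bm Y'$. These two functions are linearly independent. Their mutual product is $1$, and their squared norms are $N_1=1-\sigma\tilde C(\sigma)$ and $N_2=1+\sigma\tau_c$. Bessel's inequality gives
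\[
N_2|\bm Y|^2-2\bm Y\cdot\bm Y'+N_1|\bm Y'|^2\le(N_1N_2-1)\,\bm Y\cdot\bm Y',
\]
that is, $(N_2\bm Y-\bm Y')\cdot(\bm Y-N_1\bm Y')\le0$. Dividing by $\sigma^2\tau_c\tilde C(\sigma)$ leaves
\begin{equation}\label{eq:ballXY}
(\bm Y-\bm X/\tau_c)\cdot(\bm Y-\kappa\bm X)\le0 .
\end{equation}
This holds for all $\bm X$, and so in operator norm
\begin{equation}\label{eq:ball}
\Big\|\hat K-\frac{\kappa+1/\tau_c}{2}\Big\|\le\frac{\kappa-1/\tau_c}{2}.
\end{equation}
In particular, the symmetric part of $\hat K$ is at least $1/\tau_c$. We may therefore eliminate $\bm X$ from Eq.~(\ref{eq:proj}):
\begin{gather}
0=\gamma(\bm B_0+p\,\bm b_n)\times\bm P-\frac{\bm P}{\tau_s}
-\gamma^2\,\bm b_n\times\big[\hat\tau\,(\bm P\times\bm b_n)\big]+\bm G,\label{eq:exact}\\
\hat\tau=pq\,\big[\hat K+s-\gamma(\bm B_0+q\,\bm b_n)\times\big]^{-1}.\label{eq:tau}
\end{gather}

Thus the steady-state form of Eq.~(\ref{eq:old}) survives to all orders, with $\tau$ replaced by a tensor. In every medium the extra term vanishes for $\bm P\parallel\bm b_n$. The reduced model is obtained by setting $\hat K=k$. Equations~(\ref{eq:ball}) and (\ref{eq:tau}) imply $\|\hat\tau\|\le pq\tau_c$ and
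\begin{equation}
\Big\|\frac{\hat\tau}{pq\tau_c}-1\Big\|\le(\kappa\tau_c-1)+\tau_c\big(s+|\gamma(\bm B_0+q\,\bm b_n)|\big).
\end{equation}
This is an explicit error bound for motional narrowing. The limiting coefficient $pq\tau_c$ is $r^2$ times the one in Eq.~(\ref{eq:old}).

Equation~(\ref{eq:ballXY}) also sharpens the Hanle bound at a given field. Replace $K$ by $\kappa$ in Eq.~(\ref{eq:rk}). Then Eq.~(\ref{eq:ballXY}) is exactly Eq.~(\ref{eq:key}) with $\langle x,j\rangle$ in place of $\mathcal E(u,u)$. Deleting the terms in $\|f\|^2$ from $Q_\pm$ makes the same replacement in $\mathcal D_\pm$. Hence $\bar H/r\le H\le r\bar H$ also holds with $r=\sqrt{\kappa\tau_c}$ and $k=\kappa/r$. This version is the useful one for diffusion across sharp interfaces, where $K$ diverges as the grid is refined but $\kappa$ stays finite. Below, $r$ and $k$ are again those of Eq.~(\ref{eq:rk}).

For collinear fields the range of $\hat K$ can be found exactly. Represent the transverse spin by a complex number. Then $\hat K$ is a complex scalar, and $Z_0$ and $Z_n$ become $z_0=s-i\gamma B_0$ and $z_n=s-i\gamma(B_0+b_n)$. For a transverse source, Eq.~(\ref{eq:proj}) gives
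\begin{equation}\label{eq:Hperp}
H_\perp=s\,\mathrm{Re}\,\frac{\hat K+qz_n+pz_0}{(pz_n+qz_0)\hat K+z_0z_n}.
\end{equation}
Take $X=1$, so that $Y=\hat K$, and use Hermitian products. Equation~(\ref{eq:hidden}) gives $\mathcal E(w,w)=\hat K-\langle f,Zf\rangle$. Bessel's inequality for $\mathcal E$, applied with $L^{-1}\phi$ and $\phi$, gives
\[
\mathcal E(w,w)=\frac{K-2\,\mathrm{Re}\,\hat K+\tau_c|\hat K|^2}{r^2-1}+\epsilon,\qquad\epsilon\ge0 .
\]
Equating the two expressions yields
\begin{equation}
(\tau_c\hat K-1)(K-\hat K^*)=(r^2-1)\big(\epsilon+\langle f,Zf\rangle\big).
\end{equation}
The right-hand side lies in the sector spanned by $1$, $z_0$ and $z_n$. Unless $\hat K=K$, so does $\zeta=K(\tau_c\hat K-1)/(K-\hat K)$. Every point of this sector is a nonnegative combination of $1$ and just one of $z_0,z_n$. Since $K/\hat K=1+(r^2-1)/(1+\zeta)$, we conclude that
\begin{equation}\label{eq:lens}
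\frac{K}{\hat K}=1+\frac{(r^2-1)\,\eta}{1+Tz_c}
\qquad\text{for some } 0\le\eta\le1,\quad T\ge0,\quad c\in\{0,n\}.
\end{equation}
This lens-shaped region is analogous to the Bergman--Milton region for a two-phase dielectric.\cite{BM}

Conversely, every point of the lens is a limit of four-state media with the prescribed $k_0$, $k_n$ and $\tau_c$. We treat $c=n$, the other case being symmetric. Let class $0$ be a single state. From it the electron enters state $l$ of class $n$ at the rate $k_0\mu_l$, with $\sum_l\mu_l=1$, and it returns at the rate $\lambda_l$. Detailed balance holds with $\pi_l=J\mu_l/\lambda_l$. Define $\Phi(z)=\sum_l\mu_l/(z+\lambda_l)$, so that $\Phi(0)=1/k_n$. Equation~(\ref{eq:hidden}) requires $w_l-w_0=A/(\lambda_l+z_n)$ with $A$ independent of $l$. Therefore $X=\sqrt{pq}\,A[1-k_n\Phi(z_n)]/z_n$ and $Y=K\sqrt{pq}\,A\,\Phi(z_n)$, which gives
\begin{equation}\label{eq:star}
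\frac{K}{\hat K}=\frac{1/\Phi(z_n)-k_n}{z_n}.
\end{equation}
For $0<\eta<1$ and $0<T<T'$, consider
\begin{equation}
F(z)=k_n+z+(r^2-1)\Big[\frac{\eta z}{1+Tz}+\frac{(1-\eta)z}{1+T'z}\Big].
\end{equation}
Its poles divide the real axis into three intervals, on each of which $F$ increases from $-\infty$ to $+\infty$. Also $F>0$ for $z\ge0$. Thus $F$ has three simple negative zeros $-\lambda_l$, and the residues $\mu_l$ of $1/F$ are positive. They sum to one because $F(z)\sim z$ at infinity. So $\Phi=1/F$ defines an admissible medium, with mean dwell time $1/F(0)=1/k_n$.

When $z_0=z_n=z$, Eq.~(\ref{eq:hidden}) gives $\hat K=1/\tilde C(z)-z$. Letting $z\to0$ in Eq.~(\ref{eq:star}) then shows that the correlation time of this medium is $r^2/K=\tau_c$, as required. As $T'\to\infty$, Eq.~(\ref{eq:star}) tends to Eq.~(\ref{eq:lens}).

This construction proves that the factor $r$ is optimal. It contains sequences of media with the same $k_0$, $k_n$ and $\tau_c$ for which $\hat K$ tends, for every $z_n$ with positive real part, to either of the values $K_\infty=K=rk$ and $K_\infty=1/\tau_c=k/r$. Take this limit at $B_0=-pb_n$. Equation~(\ref{eq:Hperp}) gives
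\[
H_\perp\sim\frac{sK_\infty}{pq\gamma^2b_n^2}\quad(s\to0),\qquad
1-H_\perp\sim\frac{pq\gamma^2b_n^2}{s(K_\infty+s)}\quad(b_n\to0).
\]
The reduced model has $k$ in place of $K_\infty$, so for small $s$ all four bounds in Eq.~(\ref{eq:hanle}) are approached. For a transverse free decay,
\[
1-|\bm P(t)|=pq\gamma^2b_n^2\int_0^t(t-t')\,C(t')\,dt'+O(b_n^4).
\]
Along the same sequences $\tilde C(z)\to1/(z+K_\infty)$. By the continuity theorem for Laplace transforms, the integral tends to its value for $C=e^{-K_\infty t}$, which behaves as $t/K_\infty$ at large $t$. Both bounds in Eq.~(\ref{eq:main}) are therefore approached as well. In each case two media with the same three constants differ by a factor arbitrarily close to $r^2$. No prediction from those constants can guarantee a factor smaller than $r$.

\emph{Experiment}. --- We report no new measurements, but the theory has direct consequences for the oblique Hanle geometry of Ref.~\onlinecite{Harmon}. The first concerns the Overhauser satellite under spatially uniform injection.

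Take $|\bm G|=1$ and define $\omega_\perp=|\gamma(\bm B_0+\bm b_n)\times\bm G|$. The scalar products of the steady-state Eq.~(\ref{eq:sle}) with $u$ and with $g=1_n\bm G$ are
\[
\bm G\cdot\bm P=\mathcal E(u,u)+s\|u\|^2,\qquad p=\mathcal E(g,u)+\langle Z^{T}g,u\rangle .
\]
Here $\mathcal E(g,g)=pk_n$ and $\|Z^Tg\|^2=p(s^2+\omega_\perp^2)$. The Cauchy--Schwarz inequality gives $p^2\le p(k_n+s+\omega_\perp^2/s)\,\bm G\cdot\bm P$, or
\begin{equation}\label{eq:floor}
H\ge\frac{p}{1+k_n\tau_s+\omega_\perp^2\tau_s^2}.
\end{equation}
This bound holds for noncollinear fields and for every $\tau_c$.

If the Knight field is negligible, $\bm b_n$ is collinear with $\bm B_0$. Then $H=\sin^2\theta+H_\perp\cos^2\theta$, where $\theta$ is the tilt of the field from the sample normal toward $\bm G$. At $B_0=-b_n$, Eq.~(\ref{eq:floor}) applies to $H_\perp$ with $\omega_\perp=0$. If in addition $|b_n|\to\infty$, Eq.~(\ref{eq:Hperp}) approaches $\mathrm{Re}\,[p/(1+q\hat K\tau_s)]$. Using $\mathrm{Re}\,\hat K\ge1/\tau_c$, we obtain
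\begin{equation}\label{eq:sat}
\frac{p}{1+k_n\tau_s}\le H_\perp(B_0=-b_n)\le\frac{p}{1+k_n\tau_s/r^2}+o(1).
\end{equation}
The lower bound holds for every $b_n$, and the telegraph model reaches it in the strong-field limit. The satellite saturates because the applied field cancels the nuclear field inside the polarized regions, and a spin cannot dephase until it leaves them.

Equation~(\ref{eq:old}) instead limits $H_\perp$ to at most $1/(1+\gamma^2b_n^2\tau\tau_s)$, which vanishes for large $b_n$. The values quoted in Ref.~\onlinecite{Harmon} are $k_0=2.1$~ns$^{-1}$, $k_n=0.45$~ns$^{-1}$ and $\tau_s=3.4$~ns. With these and $|\gamma|=3.87$~ns$^{-1}$kOe$^{-1}$, the motional narrowing peak falls below the exact lower bound once $|b_n|$ exceeds $0.85$~kOe. At $2$~kOe it is too small by at least a factor of four (Table~\ref{tab:sat}).

\begin{table}[h]
\begin{tabular}{|c||c|c|}
\hline
$|b_n|$ & largest $H_\perp$ from Eq.~(\ref{eq:old}) & exact lower bound, Eq.~(\ref{eq:sat})\\ \hline
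1 kOe & 0.256 & 0.325\\ \hline
2 kOe & 0.079 & 0.325\\ \hline
4 kOe & 0.021 & 0.325\\ \hline
\end{tabular}
\caption{Satellite height for uniform injection and negligible Knight field, from the closed formulas and the parameters of Ref.~\onlinecite{Harmon}.}\label{tab:sat}
\end{table}

The second consequence concerns devices. The proof of Eq.~(\ref{eq:storage}) uses only that $Z$ is linear, is the same throughout each class, and satisfies $\langle g,Zg\rangle\ge0$. Let the spins also depend on a macroscopic position $\bm R$ and decay at infinity, and include $\int d\bm R$ in the scalar product. Drift and diffusion enter through
\begin{equation}
Z_c=\frac{1}{\tau_{s,c}}-\gamma\bm B_c(\bm R)\times{}-D_c\nabla^2-\bm V_c\cdot\nabla .
\end{equation}
Integration by parts shows that $\langle g,Zg\rangle\ge0$ whenever $1/\tau_{s,c}+\frac12\nabla\cdot\bm V_c\ge0$. The steady-state integral $\int\bm G\cdot\bm P\,d\bm R$ is then within the factor $r$ of its two-state value, for any nuclear field profile. This integral is proportional to the three-terminal signal when the contact injects and detects with the same spatial profile.

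\emph{Discussion}. --- Considerable disorder is compatible with $r$ close to one. Suppose donors with different release rates $\lambda_l$ exchange electrons with a well-mixed band. Equation~(\ref{eq:star}) at $z_n\to0$ gives $r^2=\overline{\lambda}\;\overline{\lambda^{-1}}$, with averages weighted by donor occupation. If the largest rate is $M$ times the smallest, the Kantorovich inequality gives $r\le(1+M)/(2\sqrt M)$. Spreads of $2$ and $4$ thus give $r\le1.061$ and $r\le1.25$, at all fields.

Equations~(\ref{eq:time}) and (\ref{eq:hanle}) were proved for any number of classes, so they also cover graded nuclear profiles with varying direction. An admissible reduced model is always $\bar L=\Pi L\Pi/r$, where $r^2$ is the largest eigenvalue of $(\Pi L\Pi)(\Pi L^{-1}\Pi)$ on class functions of zero mean. One may also let each state be its own class. Then changing every hopping rate by at most a factor $r$, at fixed occupations and with detailed balance, changes the depolarization at any time by at most that factor. In this last case the steady-state bound on $H$ also follows from known variational principles.\cite{AM}

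Detailed balance can be dropped from Eqs.~(\ref{eq:time}) and (\ref{eq:hanle}) if $r$ is redefined. Equation~(\ref{eq:sle}) then holds with the reversed rates $\pi_lW_{li}/\pi_i$ in $L$. Let $L_s=(L+L^\dagger)/2$ and define $\mathcal E$ with $L_s$. For two classes put
\[
g_1=\langle\phi,L_s^{-1}\phi\rangle,\qquad
g_2=\langle L^\dagger\phi,L_s^{-1}L^\dagger\phi\rangle,\qquad
g_3=\langle\phi,L_s^{-1}L^\dagger\phi\rangle .
\]
The function $h=L_s^{-1}(k^{1/2}\alpha+k^{-1/2}L^\dagger\beta)$ satisfies Eq.~(\ref{eq:test}) with $k=\sqrt{g_2/g_1}$ and $r=\sqrt{g_1g_2}+|g_3-1|$. The rest of that proof is unchanged.

Three limits of the results should be kept in mind. Equation~(\ref{eq:main}) controls the polarization that has been lost, and does not give the relative size of a small long-time tail. Equation~(\ref{eq:sat}) is for uniform injection, and macroscopic variation of the nuclear field can lower a measured satellite further. Finally, the two models are compared at equal nuclear field. This is automatic when the Knight field is negligible and $\tau_s$, $D$ and $\bm V$ are the same in both classes, because the longitudinal polarization that drives DNP is then independent of $L$. With the Knight field, Eq.~(\ref{eq:exact}) holds at each self-consistent solution, but we have not bounded the distance between the self-consistent solutions of the two models.

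\emph{Conclusions}. --- Spin relaxation from inhomogeneous hyperfine fields can be described without assuming motional narrowing or memoryless switching. Two mean dwell times and one correlation time fix the depolarization and the Hanle signal to within the optimal factor $\sqrt{K\tau_c}$, whatever the donor arrangement and the field strength. The anisotropy found by Harmon \emph{et al.} persists to all orders in the steady state. Its suppression of the Overhauser satellite, however, saturates at a level set by the dwell time near the donors.

\end{document}
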